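\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\SD}{\textnormal{SD}}
\newcommand{\ev}{\textnormal{ev}}
\newcommand{\spe}{\textnormal{sp}}
\newcommand{\Hilb}{\textnormal{Hilb}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}

\title{A Hilbert--Serre Theorem for Symmetric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

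\begin{document}

\begin{abstract}
Breloer and Riener attached symmetric and isotypic Hilbert series to a homogeneous symmetric ideal in countably many variables, and proved them rational in characteristic zero under a support condition. We show that, over any field and for any finite number of sets of variables, these series are rational exactly when every zero of the ideal takes finitely many values. The order of the pole of the symmetric Hilbert series at $t=1$ is then an explicit geometric invariant. For one set of variables in characteristic zero, we determine this order for every isotypic series, and we find the least common denominator of the series of all ideals containing a nonzero form of a given degree. The proofs use Vandermonde polynomials to filter the symmetric limit by finitely generated modules over polynomial rings.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

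Let $K$ be a field and let $R=K[X^1,\dots,X^k]$ be the polynomial ring in $k$ infinite sets of variables $X^j=\{x_{i,j}\mid i\ge1\}$. The group $\Sym(\infty)=\bigcup_n\Sym(n)$ acts on the index $i$, and an ideal is \emph{symmetric} if it is stable under this action. For $k=1$ we write $R=K[X]=K[x_1,x_2,\dots]$. Although $R$ is not Noetherian, its symmetric ideals satisfy the ascending chain condition \cite{Coh87,HS12}. Their geometry has been studied by Nagpal and Snowden \cite{NS20,NS21} and by Kummer and Riener \cite{KR25}.

The classical Hilbert--Serre theorem says that a Hilbert series is rational, that the order of its pole at $1$ is a dimension, and that a denominator can be named in advance. One would like all three statements for a homogeneous symmetric ideal $I$. Let $R_n$ be the subring on the indices $i\le n$, and let $I_n=I\cap R_n$. Nagel and R\"omer \cite{NR17} proved that the series $H(R_n/I_n;t)$ have a rational generating function. Breloer and Riener \cite{BR26} considered the stable multiplicities of the irreducible representations in $R_n/I_n$. The trivial representation gives their \emph{symmetric Hilbert series}, and the others give their \emph{isotypic Hilbert series}.

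They proved that these series are rational if $k=1$, $K$ has characteristic zero, and $I$ satisfies a condition $(\dagger)$: some element of $I$ has a monomial whose support contains the support of none of its other monomials \cite[Theorems 1.1 and 1.3]{BR26}. They also computed the symmetric Hilbert series of the hook Specht ideals. They conjectured rationality for all $I\neq0$ when $k=1$, and proposed a criterion for general $k$ \cite[Conjectures 5.10 and 5.12]{BR26}. We prove this criterion in every characteristic, and then determine pole orders and denominators.

\medskip
\noindent\textbf{The symmetric Hilbert series.}
For a representation $M$ of a group $G$, let $M_G$ be the space of coinvariants. We put
\[
H^{\Sym}(R/I;t)=\sum_{d\ge0}\SD(R/I,d)\,t^d:=\lim_{n\to\infty}H\big((R_n/I_n)_{\Sym(n)};t\big).
\]
In characteristic zero, invariants and coinvariants agree, so this is the series of \cite{BR26}. In positive characteristic the limit formed with invariants need not exist, even under $(\dagger)$; see Example~\ref{ex_inv}.

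\begin{theorem}\label{thm_main}
Let $K$ be any field and let $I\subset R$ be a homogeneous symmetric ideal. The limit $H^\Sym(R/I;t)$ exists, and the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H^\Sym(R/I;t)$ is a rational function.
\item Every point of $V_{\overline K}(I)$, viewed as a sequence in $\overline K{}^k$, takes finitely many values.
\item There is no line $L\subset\overline K{}^k$ through the origin with $L^\infty\subset V_{\overline K}(I)$.
\item $I\cap K[X^j]\ne0$ for $j=1,\dots,k$.
\end{enumerate}
If these hold, then $(R/I)_{\Sym(\infty)}$ has a finite filtration whose quotients are finitely generated graded modules over polynomial rings in finitely many variables. In particular, for $k=1$ the series is rational if and only if $I\neq0$.
\end{theorem}

The pole order is given by the following invariant. For an ideal $J\subset R$ and integers $r\ge1$, $n\ge0$, let
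\[
Z_{r,n}(J)\subset\Hilb^r(\bA^k_{\overline K})\times(\bA^k_{\overline K})^n
\]
be the locally closed set of pairs $(W,y)$, with $W$ a Gorenstein scheme of length $r$, such that $J$ vanishes on the scheme $\{y_1\}\times\dots\times\{y_n\}\times W\times W\times\cdots$. For $k=1$ the Gorenstein condition is automatic, and we identify $W$ with the monic polynomial of degree $r$ that defines it. Set
\[
\delta(J)=\sup\{\dim Z_{r,n}(J)+r-1\mid Z_{r,n}(J)\neq\emptyset\}.
\]

\begin{theorem}\label{thm_pole}
Let $K$ be any field and let $I\ne R$ satisfy the conditions of Theorem~\ref{thm_main}. The pole of $H^\Sym(R/I;t)$ at $t=1$ has order exactly $\delta(I)$. If $\delta(I)=0$, the series is a polynomial, and otherwise
\[
\SD(R/I,d)=\Theta\big(d^{\delta(I)-1}\big).
\]
If $k=1$ and $I$ contains a nonzero form of degree $D$, then $\delta(I)\le D$.
\end{theorem}

This replaces the bound $\mathcal O(d^{2D-1})$ of \cite[Corollary 4.2]{BR26} by $\mathcal O(d^{D-1})$. The new exponent is attained by the ideal $(x_i^D-x_j^D\mid i,j\geq1)$.

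\medskip
\noindent\textbf{Isotypic Hilbert series.}
Let $\mu\vdash n_0$, and let $\mu(n)$ arise from $\mu$ by adding $n-n_0$ to the first part. Fix a tableau of shape $\mu$ with entries $1,\dots,n_0$. Let $\spe_\mu\in K[x_1,\dots,x_{n_0}]$ be the product of the Vandermonde polynomials of its columns. The $\Sym(n)$-orbit of $\spe_\mu$ spans the Specht module $V^{\mu(n)}$, which we place in degree $0$. We put
\[
H^\mu(R/I;t):=\lim_{n\to\infty}H\big((R_n/I_n\otimes V^{\mu(n)})_{\Sym(n)};t\big).
\]
In characteristic zero the coefficients are the stable multiplicities of $V^{\mu(n)}$, as in \cite{BR26}.

\begin{theorem}\label{thm_iso}
Let $I\subset R$ be a homogeneous symmetric ideal and let $\mu$ be a partition.
\begin{enumerate}
\item Over any field, $H^\mu(R/I;t)$ exists, and it is rational if and only if $I$ satisfies the conditions of Theorem~\ref{thm_main}.
\item Let $k=1$, $\operatorname{char}K=0$ and $I\ne0$. If $\spe_\mu\in I$, the series is zero. Otherwise its pole at $t=1$ has order exactly $\delta(I:\spe_\mu)$.
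\end{enumerate}
\end{theorem}

A single form in $I$ already determines a denominator for all these series. Write $\Phi_\nu$ for the $\nu$-th cyclotomic polynomial.

\begin{theorem}\label{thm_denom}
Let $\operatorname{char}K=0$ and $D\ge1$, and put
\[
Q_D(t)=(1-t)^D\prod_{\nu=2}^{D}\Phi_\nu(t)^{\lceil (D-1)/\nu\rceil}.
\]
If a homogeneous symmetric ideal $I\subset K[X]$ contains a nonzero form of degree $D$, then $Q_D(t)H^\mu(K[X]/I;t)$ is a polynomial for every $\mu$. Moreover, $Q_D$ is the least common denominator of the series $H^\Sym(K[X]/I;t)$ for these ideals.
\end{theorem}

The hypothesis on the characteristic cannot be dropped here; see Example~\ref{ex_modp}.

Several ideas come from earlier work. The two operations in Section~\ref{sec_structure} correspond to the disjoint and joint products of \cite{BR26}, which we use without passing to initial spaces. In characteristic zero, Petukhov and Sierra \cite{PS26} study ideals with the same two operations in a Laurent polynomial setting and prove the ascending chain condition for them. Letting elementary symmetric polynomials act on the multiples of an alternating polynomial is an adaptation of the Razmyslov--Zubrilin trace argument for algebras with polynomial identities; see \cite{AKK15}. In that subject, such arguments give Belov's rationality theorem \cite{Bel97} and a filtration similar to ours \cite{Pro15}. The pairs $(W,y)$ are modelled on the weighted infinite parts and the finite parts in the classification of equivariant primes in \cite{NS21}.

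\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec_series} sets up the symmetric limit and proves that (b), (c) and (d) are equivalent. Section~\ref{sec_structure} constructs the filtration and proves the rationality criterion. Section~\ref{sec_growth} proves Theorem~\ref{thm_pole}. Section~\ref{sec_iso} locates the poles of the isotypic series and ends with two counterexamples. Section~\ref{sec_open} records what remains open.

\section{The Symmetric Hilbert Series}\label{sec_series}

This section describes the coinvariants of $R/I$ as a ring and collects the facts about Vandermonde polynomials on which the proofs rest.

\subsection{Coinvariants and the symmetric limit}

Let $A=K[\xi_1,\dots,\xi_k]$ and $x_i=(x_{i,1},\dots,x_{i,k})$, so that $R_n=A^{\otimes n}$. Let $S=K[p_\alpha\mid\alpha\in\NN^k]$, and write $a\mapsto[a]$ for the linear map $A\to S$ with $[\xi^\alpha]=p_\alpha$. We give $p_\alpha$ \emph{degree} $|\alpha|$ and \emph{width} $1$. The part of $S$ of width $n$ is $S_n$, and $[M]_d$ is the part of degree $d$ of a graded space $M$. The linear map
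\[
\phi_n:R_n\to S_n,\qquad a_1(x_1)\cdots a_n(x_n)\mapsto[a_1]\cdots[a_n],
\]
identifies two monomials exactly when they lie in one orbit. Hence $S_n=(R_n)_{\Sym(n)}$. In the limit, $R_{\Sym(\infty)}$ is the ring $\Lambda=S/(p_0-1)$, and $(R/I)_{\Sym(\infty)}=\Lambda/I_\infty$, where $I_\infty$ is the image of $I$. For $k=1$ in characteristic zero, $I_\infty$ is the symmetric limit of \cite{BR26}, and the product of $\Lambda$ is the disjoint product.

More generally, let $\Sym(>m)$ be the subgroup fixing $1,\dots,m$, and write $M_{>m}$ for the coinvariants of $M$ under it. Then $R_{>m}=R_m\otimes\Lambda$. Multiplication by $[a]$ is induced by multiplication by $a(x_i)$ for a large unused index $i$. So if $J$ is a $\Sym(>m)$-stable ideal, then $(R/J)_{>m}$ is a quotient ring of $R_m\otimes\Lambda$.

\begin{example}\label{ex_inv}
Let $k=1$ and $\operatorname{char}K=p>0$. Map $[R]_3$ to $[R]_1$ by sending $x_i^2x_j$ to $x_i-x_j$ and squarefree monomials to $0$. Let $I$ be spanned by the kernel and by all forms of degree at least $4$. This symmetric ideal contains monomials, so it satisfies $(\dagger)$. The representation $[R_n/I_n]_3$ is the space of vectors in $K^n$ with sum zero. It has a nonzero invariant exactly when $p\mid n$. Thus the Hilbert series of the invariants have no limit.
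\end{example}

\subsection{Vandermonde ideals}

First let $k=1$. For a tuple $T$ of $r\geq1$ distinct indices, let $\Delta_T$ be the Vandermonde determinant of the variables $x_T=(x_i)_{i\in T}$, and let
\[
\chi_T(\xi)=\prod_{i\in T}(\xi-x_i)=\sum_{h=0}^r(-1)^he_h(x_T)\,\xi^{r-h}.
\]
Let $\fd_r$ be the ideal generated by the $\Delta_T$ with $|T|=r$, so that $\fd_1=R$. For general $k$, a superscript $j$ on $\Delta_T$, $\chi_T$, $e_h$ or $\fd_r$ means that the variables $X^j$ are used.

\begin{lemma}\label{lem_vdm}
Let $|T|=|U|=r$. Modulo the Vandermonde determinants of size $r+1$ in the variables that occur, we have
\[
\Delta_T\,\chi_T(x_i)\equiv0\qquad\text{and}\qquad\Delta_T\Delta_U\,e_h(x_T)\equiv\Delta_T\Delta_U\,e_h(x_U).
\]
\end{lemma}

\begin{proof}
The first product is $0$ if $i\in T$ and is $\pm\Delta_{(T,i)}$ otherwise. It follows that $\Delta_T\cdot(\chi_T-\chi_U)(x_i)\equiv0$ for all $i\in U$. Since $\chi_T-\chi_U$ has degree less than $r$, this is a linear system for the coefficients of $\Delta_T(\chi_T-\chi_U)$ with determinant $\Delta_U$. Cramer's rule gives the second congruence.
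\end{proof}

The next lemma goes back to \cite{MRV21}; see also \cite[Proposition 2.6]{NS20}. We include a proof that works in every characteristic. Its first step is the antisymmetrization argument of \cite{MRV21,ERV26}.

\begin{lemma}\label{lem_contain}
A symmetric ideal $I\subset K[X]$ containing a nonzero form $f$ of degree $D$ contains $\fd_{D+1}$.
\end{lemma}

\begin{proof}
We may assume that $x_1^{a_1}\cdots x_m^{a_m}$ occurs in $f$, with all $a_i\ge1$. Choose disjoint sets $T_i$, each consisting of $i$ and $a_i$ indices that do not occur in $f$. Multiply $f$ by a monomial in which the new variables of $T_i$ have exponents $0,\dots,a_i-1$, and antisymmetrize over each $T_i$. A term of $f$ survives only if it is divisible by every $x_i^{a_i}$, so only the chosen term survives. Hence $\Delta_{T_1}\cdots\Delta_{T_m}\in I$.

Take distinct indices $l_1,\dots,l_m>D+1$. List $a_1$ copies of $\xi-x_{l_1}$, then $a_2$ copies of $\xi-x_{l_2}$, and so on. Let $g_h$ be the product of the first $h$ entries. Since $g_h$ is monic of degree $h$, we have $\Delta_{(1,\dots,D+1)}=\det(g_h(x_u))$, where $0\le h\le D$ and $1\le u\le D+1$. Take the Laplace expansion along consecutive blocks of $1,a_1,\dots,a_m$ rows. The minor of the block of size $a_i$ on a set $U$ of columns is divisible by $\Delta_U\prod_{u\in U}(x_u-x_{l_i})=\pm\Delta_{(U,l_i)}$. So each term of the expansion is a multiple of a translate of $\Delta_{T_1}\cdots\Delta_{T_m}$.
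\end{proof}

\subsection{Zeros with finitely many values}

\begin{proposition}\label{prop_equiv}
Conditions \textup{(b), (c)} and \textup{(d)} of Theorem~\ref{thm_main} are equivalent. They imply that $\fd^1_{D+1},\dots,\fd^k_{D+1}\subset I$ for some $D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_contain}, (d) implies the last statement. That statement implies (b), and (b) implies (c).

Suppose that $I\cap K[X^j]=0$. Then some prime ideal containing $I$ meets $K[X^j]$ in $0$. It gives a zero $(a_i)$ of $I$ with pairwise distinct entries over an algebraically closed field $\Omega\supset K$. As in \cite{KR25}, consider the Zariski closure of $\{a_i\}$ in $\Omega^k$, and let $Y$ be an irreducible component of positive dimension. The $n$-tuples of distinct $a_i$ lying in $Y$ are dense in $Y^n$. By symmetry, $I_n$ vanishes on $Y^n$.

A place at infinity of a curve in $Y$ gives a Laurent series point $\gamma(s)=s^{-e}v+\cdots$ of $Y$, with $e\ge1$ and $v\ne0$. For a form $f\in I_n$ and $\tau_i\in\Omega^\times$, we have $f(\gamma(\tau_1s),\dots,\gamma(\tau_ns))=0$. The coefficient of $s^{-e\deg f}$ is $f(\tau_1^{-e}v,\dots,\tau_n^{-e}v)$. Hence $I$ vanishes on $(\Omega v)^\infty$. This condition on $v$ is a system of homogeneous polynomial equations over $K$. By the Nullstellensatz it has a nonzero solution over $\overline K$, so (c) fails.
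\end{proof}

\section{Structure of the Symmetric Limit}\label{sec_structure}

Taking coinvariants is not exact in positive characteristic. We therefore construct the filtration after taking coinvariants, using the operations that are still defined there.

\subsection{Modules with two operations}

Let $\Gamma_n\subset R_n$ be the ring of polynomials that are symmetric in each of the $k$ sets of variables separately. It is generated by the $e^j_h$, the ring $R_n$ is finite over it, and $\Gamma_{m+n}\subset\Gamma_m\otimes\Gamma_n$. It acts on $S_n$ by $\gamma*\phi_n(f)=\phi_n(\gamma f)$.

\begin{definition}
An \emph{$(S,\Gamma)$-module} is an $S$-module $E=\bigoplus_{n\ge0}E_n$, graded by width $n$ and by degree, in which each $E_n$ is a finitely generated graded $\Gamma_n$-module and each multiplication map $S_m\otimes E_n\to E_{m+n}$ is $\Gamma_{m+n}$-linear. We call $E$ \emph{finite} if finitely many $E_n$ generate it over $S$. We call it \emph{Noetherian} if all its $(S,\Gamma)$-submodules are finite.
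\end{definition}

The Noetherian property passes to submodules, quotients and extensions. The direct limit along multiplication by $p_0$,
\[
E_\infty=\varinjlim E_n=E/(p_0-1)E,
\]
is an exact functor with values in graded $\Lambda$-modules. If $E$ is finite, then each $[E]_d$ is a finitely generated $K[p_0]$-module graded by width. So $p_0:[E_n]_d\to[E_{n+1}]_d$ is bijective for large $n$, and
\begin{equation}\label{eq_limit}
\lim_{n\to\infty}H(E_n;t)=H(E_\infty;t).
\end{equation}

Let $\Theta^j_r=\phi_r(\Delta^j_{(1,\dots,r)}R_r)$, which is a $\Gamma_r$-submodule of $S_r$. Multiply the congruences of Lemma~\ref{lem_vdm} by arbitrary polynomials in $x_T$, in $x_U$ and in $x_i$, with disjoint indices, and pass to coinvariants. For $\theta,\theta'\in\Theta^j_r$ and $a\in A$ this gives
\begin{equation}\label{eq_theta}
(e^j_h*\theta)\,\theta'\equiv\theta\,(e^j_h*\theta'),\qquad
\sum_{h=0}^r(-1)^h(e^j_h*\theta)\,[\xi_j^{r-h}a]\equiv0\pmod{\Theta^j_{r+1}S}.
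\end{equation}

\subsection{The filtration}

Call a graded $\Lambda$-module \emph{affine} if it is a finitely generated graded module over a polynomial ring $B$ in finitely many variables of positive degree, with $\Lambda$ acting through a homomorphism $\Lambda\to B$. By the Hilbert--Serre theorem, an affine module has a rational Hilbert series.

\begin{theorem}\label{thm_filtration}
Let $E$ be a finite $(S,\Gamma)$-module that is annihilated by $\Theta^1_{r_1+1},\dots,\Theta^k_{r_k+1}$ for some $r_j\ge0$. Then $E$ is Noetherian, and $E_\infty$ has a finite filtration by graded $\Lambda$-submodules with affine quotients.
\end{theorem}

\begin{proof}
We use induction on $r=r_1+\dots+r_k$. If some $r_j$ is $0$, then $\Theta^j_1=S_1$ annihilates $E$. In this case $E_n=0$ for large $n$, and both claims are clear.

Assume that all $r_j\ge1$. Write $\Theta^j=\Theta^j_{r_j}$ and $\fa=\Theta^1\cdots\Theta^kS$. Call a module $E'$ \emph{small} if it satisfies the hypotheses for $r_1,\dots,r_k$ and $\fa E'=0$. For such a module, the chain
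\[
E'\supset\Theta^1E'\supset\Theta^1\Theta^2E'\supset\dots\supset\fa E'=0
\]
consists of finite submodules, and the induction hypothesis applies to its quotients. So the theorem holds for small modules.

\medskip\noindent\textbf{Step 1: Adjoining new operators.}
Let $F=\Theta^1\otimes\dots\otimes\Theta^k\otimes E$. The ring $S$ acts on the last factor, and $\Gamma_{r+n}$ acts on $F_{r+n}$ through the finite extension $\Gamma_{r+n}\subset\Gamma_{r_1}\otimes\dots\otimes\Gamma_{r_k}\otimes\Gamma_n$. Thus $F$ is a finite $(S,\Gamma)$-module. Multiplication is a morphism $\beta:F\to E$ with image $\fa E$.

Let $C=K[c_{j,h}\mid 1\le j\le k,\ 1\le h\le r_j]$, with $\deg c_{j,h}=h$, and put $c_{j,0}=1$. Let $c_{j,h}$ act on $F$ by applying $e^j_h$ to the factor $\Theta^j$. This action preserves width and commutes with $S$ and all $\Gamma_n$. Define
\[
\widetilde E=F\big/\{w\in F\mid\beta(Cw)=0\}.
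\]
This is a finite $(S,\Gamma)$-module with an action of $C$, and it is annihilated by all $\Theta^j_{r_j+1}$. By construction, the kernel $N_0$ of the induced map $\beta:\widetilde E\to E$ contains no nonzero $C$-stable subspace. For $w\in\widetilde E$, $\theta\in\Theta^j$ and $a\in A$ we have
\begin{align}
\theta\,c_{j,h}\,w-(e^j_h*\theta)\,w&=0,\label{eq_absorb}\\
\sum_{h=0}^{r_j}(-1)^hc_{j,h}\,[\xi_j^{r_j-h}a]\,w&=0.\label{eq_CH}
\end{align}
Indeed, each left side is given by an operator on $F$ that commutes with $C$, and whose composite with $\beta$ is zero by \eqref{eq_theta}. From \eqref{eq_absorb} we get
\begin{equation}\label{eq_conductor}
\fa\cdot CN=\fa N\qquad\text{for every submodule }N\subset\widetilde E.
\end{equation}
In particular, $\fa CN_0$ is a $C$-stable subspace of $N_0$. Hence $\fa CN_0=0$.

\medskip\noindent\textbf{Step 2: Finite generation over a polynomial ring.}
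Put $\chi_j(\xi)=\sum_h(-1)^hc_{j,h}\xi^{r_j-h}$. By \eqref{eq_CH}, the ring $C\otimes S$ acts on $\widetilde E$ through the symmetric algebra of the free $C$-module $(C\otimes A)/(\chi_1(\xi_1),\dots,\chi_k(\xi_k))$. This is the polynomial ring
\[
B_0=C[p_\alpha\mid\alpha_j<r_j\text{ for all }j].
\]
For $h\ge1$, let $u_{j,h}$ be the operator that acts on $\widetilde E_n$ as the element
\[
u^{(n)}_{j,h}=e_h\big(\chi_j(x_{1,j}),\dots,\chi_j(x_{n,j})\big)\in C\otimes\Gamma_n.
\]
It has degree $hr_j>0$. In $C\otimes\Gamma_1\otimes\Gamma_n$ we have $u^{(n+1)}_{j,h}=1\otimes u^{(n)}_{j,h}+\chi_j(\xi_j)\otimes u^{(n)}_{j,h-1}$. Apply this to $[a]\otimes w\in S_1\otimes\widetilde E_n$ and multiply out. The second summand contributes zero by \eqref{eq_CH}. So $u_{j,h}([a]w)=[a]u_{j,h}w$. Thus the $u_{j,h}$ commute with $S$, as well as with $C$ and with each other.

Suppose that $\widetilde E$ is generated over $S$ in width at most $n_1$, and let $B$ be the polynomial ring $B_0[u_{j,h}\mid j\le k,\ h\le n_1]$. Since $\chi_j$ is monic of positive degree, each variable of $R_n$ is integral over $C[u^{(n)}_{j,h}\mid j\le k,\ h\le n]$. Hence $C\otimes\Gamma_n$ and $\widetilde E_n$ are finite over this ring. Applying this for $n\le n_1$ shows that $\widetilde E$ is a finitely generated $B$-module. Note also that every $C$-stable $(S,\Gamma)$-submodule of $\widetilde E$ is a $B$-submodule.

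\medskip\noindent\textbf{Step 3: The Noetherian property.}
Let $N\subset\widetilde E$ be a submodule. Then $CN$ is finitely generated over $B$. Since $C$ and the $u_{j,h}$ preserve width, $CN$ is finite. By \eqref{eq_conductor}, the module $\fa N=\fa CN$ is finite and $CN/\fa N$ is small. The submodule $N/\fa N$ of the latter is therefore finite, and so is $N$. Thus $\widetilde E$ is Noetherian, and so is its quotient $\fa E$. As $E/\fa E$ is small, $E$ is Noetherian.

\medskip\noindent\textbf{Step 4: The quotients.}
Consider the chain $0\subset\beta(CN_0)\subset\fa E\subset E$. Its first and last quotients are small. The middle quotient is $\widetilde E/CN_0$, which is a finitely generated $B$-module. Its limit is finitely generated over $B/(p_0-1)$ and hence affine. Exactness of the limit completes the induction.
\end{proof}

\subsection{The rationality criterion}

\begin{proof}[Proof of Theorem~\ref{thm_main} and Theorem~\ref{thm_iso}(1)]
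The symmetric Hilbert series is the case $\mu=(1)$. Put $E_n=(R_n/I_n\otimes V^{\mu(n)})_{\Sym(n)}$ for $n\ge n_0$, and $E_n=0$ otherwise. Let $\Gamma_n$ act on the first factor. Let $\phi_m(f)$ send the class of $g\otimes v$ to the class of $gf(x_{n+1},\dots,x_{n+m})\otimes v$. This defines an $(S,\Gamma)$-module annihilated by every $\phi_m(I_m)$. It is generated by $E_{n_0}$, because $E_n$ is spanned by the classes of the elements $g\otimes\spe_\mu$. By \eqref{eq_limit}, the series $H^\mu(R/I;t)=H(E_\infty;t)$ exists.

If (b), (c) and (d) hold, then Proposition~\ref{prop_equiv} shows that Theorem~\ref{thm_filtration} applies to $E$. This gives the filtration and rationality.

Suppose that (c) fails. Extending the field does not change the series, so let $K=\overline K$. Restriction to $L^n$ gives a graded equivariant surjection $R_n/I_n\to K[z_1,\dots,z_n]$. For each partition $\lambda$ with all parts greater than $n_0$, and for large $n$, consider the monomial $z_1z_2^2\cdots z_{n_0}^{n_0}\prod_iz_{n_0+i}^{\lambda_i}$. These monomials lie in distinct orbits. The orbit of one with stabilizer $G$ contributes the summand $(V^{\mu(n)})_G$ to the coinvariants of $K[z_1,\dots,z_n]\otimes V^{\mu(n)}$. The group $G$ fixes $1,\dots,n_0$. So setting all variables of index greater than $n_0$ to zero is a $G$-invariant map on $V^{\mu(n)}$, and it does not annihilate $\spe_\mu$. The summand is therefore nonzero.

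On the other hand, $E_\infty$ is a quotient of $R_{n_0}\otimes\Lambda$. Coefficientwise, we obtain
\[
t^{\binom{n_0+1}2}\prod_{i>n_0}\frac1{1-t^i}\ \le\ H^\mu(R/I;t)\ \le\ \frac1{(1-t)^{kn_0}}\prod_{\alpha\ne0}\frac1{1-t^{|\alpha|}}.
\]
So $H^\mu$ converges for $|t|<1$ and grows faster than every power of $(1-t)^{-1}$ as $t\to1^-$. It is not rational.
\end{proof}

\section{Growth of the Symmetric Dimension}\label{sec_growth}

We now prove Theorem~\ref{thm_pole} by matching an upper and a lower bound. Throughout this section $I$ satisfies the conditions of Theorem~\ref{thm_main}. Neither the series nor $\delta$ changes on passing to $\overline K$, so we take $K=\overline K$.

\subsection{Finite schemes and linear forms}

Let $\ell:A\to K$ be a linear form with $\ell(1)=1$. The largest ideal contained in $\ker\ell$ defines a scheme $W_\ell\subset\bA^k$. Its length is the rank of the bilinear form $\ell(ab)$, which we call the \emph{rank} of $\ell$. A finite scheme $W$ of length $r\ge1$ has the form $W_\ell$ exactly when it is Gorenstein. In that case the forms $\ell$ with $W_\ell=W$ are open and dense in the $(r-1)$-dimensional affine space of forms on $\mathcal O(W)$ with $\ell(1)=1$.

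Let $\cX_{r,n}(J)$ be the set of pairs $(\ell,y)$ with $(W_\ell,y)\in Z_{r,n}(J)$. It is an open subset of an affine bundle over $Z_{r,n}(J)$ and meets every fibre. Hence
\[
\delta(J)=\sup_{r,n}\dim\cX_{r,n}(J).
\]
The pairing $\ell^{\otimes N}(fg)$ is nondegenerate on $\mathcal O(W_\ell)^{\otimes N}$, so $\ell^{\otimes N}$ annihilates no nonzero ideal of this ring. For $\ell$ of rank $r$ it follows that
\begin{equation}\label{eq_points}
(\ell,y)\in\cX_{r,n}(J)\iff\ev_{y_1}\otimes\dots\otimes\ev_{y_n}\otimes\ell\otimes\ell\otimes\cdots\text{ vanishes on }J.
\end{equation}

Let $J\supset I$ be a proper homogeneous ideal, and take $D$ as in Proposition~\ref{prop_equiv}. If $(W,y)\in Z_{r,n}(J)$, then $1,\xi_j,\dots,\xi_j^D$ are linearly dependent on $W$, and $\xi_j$ takes at most $D$ values on the $y_i$. So $r$ and the number of distinct $y_i$ are at most $D^k$. Also, $Z_{1,0}(J)$ contains the origin. Thus $0\le\delta(J)<\infty$.

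Since $I$ is symmetric, deleting any entry of $y$ maps $Z_{r,n}(I)$ to $Z_{r,n-1}(I)$.

\subsection{The upper bound}

\begin{proposition}\label{prop_upper}
Let $J\supset I$ be a proper homogeneous $\Sym(>m)$-stable ideal. Then $\dim[(R/J)_{>m}]_d=\mathcal O(d^{\delta(J)-1})$.
\end{proposition}

\begin{proof}
For $e\ge k$, let $\mathfrak f_e$ be the sum of $J$ and all products $\fd^1_{r_1}\cdots\fd^k_{r_k}$ with $r_j\ge1$ and $\sum r_j=e$. These ideals decrease from $\mathfrak f_k=R$ to $\mathfrak f_{kD+1}=J$. Taking coinvariants is right exact, so it suffices to bound each $(\mathfrak f_e/\mathfrak f_{e+1})_{>m}$.

Put $n=m+e$. This space is spanned by the classes of the multiples of finitely many products $\Delta=\Delta^1_{T_1}\cdots\Delta^k_{T_k}$, where $\sum|T_j|=e$ and all indices are at most $n$. For such a product, let
\[
J'=J+\big(\chi^j_{T_j}(x_{i,j})\mid i\ge1,\ j\le k\big).
\]
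Lemma~\ref{lem_vdm} gives $J'\Delta\subset\mathfrak f_{e+1}$. So the classes of the multiples of $\Delta$ form a quotient of $(R/J')_{>n}$, up to a shift of degree.

The graded ring $(R/J')_{>n}$ is generated by $R_n$ and the finitely many $p_\alpha$ with $\alpha_j<|T_j|$ for all $j$. Its $K$-points are pairs $(\ell,y)$ in which $\ell$ has some rank $r\le\prod_j|T_j|$. By \eqref{eq_points}, they lie in $\cX_{r,n}(J)$. On the reduced locus where the rank equals $r$, the schemes $W_\ell$ form a flat family, so this locus has an injective morphism to $\cX_{r,n}(J)$. The ring therefore has Krull dimension at most $\delta(J)$, and the bound follows.
\end{proof}

\subsection{The lower bound}

Let $Y$ be an irreducible component of some $\cX_{r,n}(J)$. Let $\Omega$ be an algebraic closure of its function field, let $(\ell,y)$ be its generic point over $\Omega$, and put $W=W_\ell$. We regard an element of $S$ as a polynomial function of a linear form on $A$. With variables $\epsilon_1,\dots,\epsilon_n$, put $\ell_\epsilon=\ell+\sum_i\epsilon_i\ev_{y_i}$, and define the $K$-linear map
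\[
\Psi:S\to\Omega,\qquad\Psi(F)=\text{the coefficient of }\epsilon_1\cdots\epsilon_n\text{ in }F(\ell_\epsilon).
\]
For $f\in R_N$ we have $\phi_N(f)(\ell_\epsilon)=\ell_\epsilon^{\otimes N}(f)$. Expanding the tensor power and using \eqref{eq_points}, we find that
\begin{equation}\label{eq_psi}
\Psi(\phi_N(f))=0\quad\text{if }\sigma f\in J\text{ for all }\sigma\in\Sym(N).
\end{equation}

Let $w_1,\dots,w_r$ be the points of $W$, listed with multiplicity. Let $\eta_1,\dots,\eta_s$ be the distinct entries of $y$ outside $W$. Define a ring homomorphism
\[
\rho:\Lambda\otimes\Gamma_{r+s}\to\Omega,\qquad G\otimes\gamma\mapsto G(\ell)\,\gamma(w,\eta).
\]
The coordinates of the $y_i$ are algebraic over its image. These coordinates and the functions $\ell(a)$ separate the points of $Y$. Hence the image of $\rho$ has transcendence degree $\dim Y$ over $K$.

\begin{lemma}\label{lem_lower}
Suppose that $s=n$ or that $\operatorname{char}K=0$. There is an integer $d_0$ such that, for each $d$ and all sufficiently large $N$,
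\[
\dim_K\Psi\big([S_N]_{d+d_0}\big)\ge\dim_K\rho\big([\Lambda\otimes\Gamma_{r+s}]_d\big).
\]
\end{lemma}

\begin{proof}
Let $\eta_a$ occur $\lambda_a$ times in $y$, numbered so that $\lambda_1\ge\dots\ge\lambda_s$. The remaining $b=n-|\lambda|$ entries of $y$ lie in $W$. Write
\[
\ell_\epsilon=\ell'+\sum_{a=1}^s\tau_a\ev_{\eta_a},\qquad\tau_a=\sum_{y_i=\eta_a}\epsilon_i,\qquad\ell'=\ell+\sum_{y_i\in W}\epsilon_i\ev_{y_i}.
\]
For $0\le e\le s$, choose monomials $a_1,\dots,a_{r+e}$ that form a basis of $\mathcal O(W\sqcup\{\eta_1,\dots,\eta_e\})$, and put
\[
\theta_e=\det\big([a_ua_v]\big)=\phi_{r+e}\Big(\det\big(a_u(x_v)\big)\prod_va_v(x_v)\Big).
\]
On $\mathcal O=\mathcal O(W\sqcup\{\eta_1,\dots,\eta_s\})$, the form $\ell_\epsilon$ has the block diagonal Gram matrix $\operatorname{diag}(M,\tau_1,\dots,\tau_s)$, where $M$ is the Gram matrix of $\ell'$ on $\mathcal O(W)$. By the Cauchy--Binet formula, $\theta_e(\ell_\epsilon)$ involves only squarefree monomials of degree at least $e$ in the $\tau_a$. Its coefficient of $\tau_1\cdots\tau_e$ is a nonzero multiple of $\det M$, and $\det M$ is nonzero at $\epsilon=0$.

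Let $\lambda^\perp$ be the dual partition, and let $\theta'$ be the product of the $\theta_e$ as $e$ runs over the nonzero parts of $\lambda^\perp$ other than the first part $s$. Then $(\theta_s\theta')(\ell_\epsilon)$ has no terms of degree less than $|\lambda|$ in the $\tau_a$. There is exactly one $0$--$1$ matrix with row sums $\lambda$ and column sums $\lambda^\perp$. So the coefficient $g$ of $\tau^\lambda$ is the product of the coefficients found above. It is a polynomial in the $b$ variables $\epsilon_i$ with $y_i\in W$, and $g(0)\ne0$.

The image of $\det(a_u(x_v))$ in $\mathcal O^{\otimes(r+s)}$, for $e=s$, spans the line of antisymmetrized tensors. An element $\gamma\in\Gamma_{r+s}$ acts on this line by the scalar $\gamma(w,\eta)$. To see this, antisymmetrize the tensor product of a basis of $\mathcal O$ in which all multiplication operators are triangular. It follows that
\[
(\gamma*\theta_s)(\ell_\epsilon)=\gamma(w,\eta)\,\theta_s(\ell_\epsilon).
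\]

Put $d_0=\deg\theta_s\theta'$. Let $q=\sum_uG_u\otimes\gamma_u$ have degree $d$, where the $G_u$ are monomials in the $p_\alpha$ with $\alpha\neq0$. Let $N_u$ be the width of $G_u\theta_s\theta'$. For large $N$ define
\[
F_{q,N}=\sum_up_0^{N-N_u}G_u\cdot(\gamma_u*\theta_s)\cdot\theta'\in[S_N]_{d+d_0}.
\]
Extracting first the coefficient of $\tau^\lambda$, we see that $\Psi(F_{q,N})$ is the coefficient of $\prod_{y_i\in W}\epsilon_i$ in
\[
\lambda_1!\cdots\lambda_s!\;g\sum_u\Big(1+\sum_{y_i\in W}\epsilon_i\Big)^{N-N_u}G_u(\ell')\,\gamma_u(w,\eta).
\]
If $s=n$, this equals $g(0)\rho(q)$. In characteristic zero it is a polynomial in $N$ of degree at most $b$, whose coefficient of $N^b$ is $\lambda_1!\cdots\lambda_s!\,g(0)\rho(q)$. In both cases, if finitely many $\rho(q)$ are linearly independent over $K$, then so are the corresponding $\Psi(F_{q,N})$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pole}]
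The last assertion is Proposition~\ref{prop_degree} below. Put $\delta=\delta(I)$. Proposition~\ref{prop_upper} gives the upper bound on $\SD(R/I,d)$ and settles the case $\delta=0$.

Let $\delta\ge1$. Choose a component $Y$ of some $\cX_{r,n}(I)$ with $\dim Y=\delta$ and with $n$ minimal. Then no $y_i$ is algebraic over the remaining data, since deleting it would preserve the dimension. In particular the $y_i$ are distinct and lie outside $W$, so $s=n$. By \eqref{eq_psi} and Lemma~\ref{lem_lower},
\[
\SD(R/I,d+d_0)\ge\dim_K\rho\big([\Lambda\otimes\Gamma_{r+n}]_d\big).
\]

We claim that some element $q_1$ of degree one has a transcendental image under $\rho$. If $W$ is not the reduced origin, then some $\xi_j$ is nonzero on $W$. Since $\ell$ is generic among the forms on $\mathcal O(W)$ with $\ell(1)=1$, we get $\ell(\xi_j)\ne0$, and we take $q_1=[\xi_j]$. If $W$ is the reduced origin, then $n\ge1$, and $\sum_iy_i\ne0$ by minimality of $n$. We then take a suitable $q_1=e^j_1$. In both cases $\rho(q_1)$ is a nonzero function on $Y$ of weight one for the scaling of $\bA^k$. As $I$ is homogeneous, $Y$ is stable under scaling. So $\rho(q_1)$ is not constant, which proves the claim.

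Extend $q_1$ to homogeneous elements $q_1,\dots,q_\delta$ with algebraically independent images. Since $\deg q_1=1$, there are $\Theta(d^{\delta-1})$ monomials of degree $d$ in these elements. This gives the lower bound. A rational function with coefficients $\Theta(d^{\delta-1})$ has a pole of order $\delta$ at $1$.
\end{proof}

\subsection{One set of variables}

Let $k=1$, and write $\langle f\rangle$ for the symmetric ideal generated by $f$. We omit the subscripts of $Z_{r,n}$ when they are clear. A pair $(W,y)$ lies in $Z(\langle f\rangle)$ exactly when $f$ vanishes on every product of schemes whose factors are copies of $W$ or points $y_i$, with no index $i$ used twice.

\begin{lemma}\label{lem_reduce}
Let $f$ be a nonzero form of degree $D\ge1$. At least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $(g,y)\in Z(\langle f\rangle)$ there is a $c\in K$ such that $g$ divides $\xi^D-c$ and $y_i^D=c$ for all $i$.
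\item There are an integer $m\ge2$ and a nonzero form $h(x_1,\dots,x_m)$ of degree $D-m$ with the following property. Let $(\xi g,y)\in Z(\langle f\rangle)$, with all $y_i\ne0$. Then $h(y_{i_1},\dots,y_{i_m})=0$ for all distinct $i_1,\dots,i_m$, and if $g\ne1$, then $(g,y)\in Z(\langle h\rangle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\{1,\dots,m\}$ is maximal among the supports of the monomials of $f$. Let $x_1\cdots x_mh=\sum_\alpha c_\alpha x^\alpha$ be the sum of the terms with this support. Choose unused indices $1',\dots,m'$ and apply the operator $\prod_i(1-(i\ i'))$ to $f$. It annihilates all other terms, so
\[
\tilde f=\sum_\alpha c_\alpha\prod_{i=1}^m\big(x_i^{\alpha_i}-x_{i'}^{\alpha_i}\big)\in\langle f\rangle.
\]
If $m=1$, then $x_1^D-x_2^D\in\langle f\rangle$. The equation $\xi^D\otimes1=1\otimes\xi^D$ on $W\times W$ forces $\xi^D$ to be a constant on $W$, and (i) follows.

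Let $m\ge2$, and let $(\xi g,y)$ be as in (ii). Since $0\in W$, we may put every $x_{i'}$ equal to $0$ in $\tilde f$. Hence $x_1\cdots x_mh$ vanishes on every product of the kind described above. Multiplication by $\xi$ embeds $K[\xi]/(g)$ in $K[\xi]/(\xi g)$, and multiplication by $y_i$ is injective on $K$. A tensor product of injective maps is injective. So $h$ vanishes on the corresponding products formed with $g$ in place of $\xi g$.
\end{proof}

\begin{proposition}\label{prop_degree}
Let $f$ be a nonzero form of degree $D$. If $Z=Z_{r,n}(\langle f\rangle)$ is nonempty, then $\dim Z+r-1\le D$.
\end{proposition}

\begin{proof}
We use induction on $D$. For $D=0$ the set $Z$ is empty. In case (i) of Lemma~\ref{lem_reduce} we have $r\le D$ and $\dim Z\le1$, as required.

Consider case (ii). The set $Z\subset\bA^r\times\bA^n$ is closed and stable under a scaling with positive weights, so each of its components contains the origin. The locus in $Z$ where $0\in W$ is a hyperplane section. It therefore has an irreducible component $Z'$ with $\dim Z'\ge\dim Z-1$. Delete the entries $y_i$ that vanish identically on $Z'$. The remaining entries are nonzero on a dense open subset.

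If $r\ge2$, this subset embeds in some $Z_{r-1,n'}(\langle h\rangle)$. Induction gives $(\dim Z-1)+(r-2)\le D-m\le D-2$, which is the claim. If $r=1$, any $m$ of the coordinates $y_i$ are algebraically dependent on $Z'$. Then $\dim Z'\le m-1$, and $\dim Z\le m\le D$.
\end{proof}

\begin{example}
Let $I=\langle\spe_\mu\rangle$ be the Specht ideal of a partition $\mu$ with $l\ge2$ parts, and put $\tau_r=\sum_{i>r}\mu_i$. Let $W$ have length $r$. If $y$ has $\tau_r$ distinct entries outside $W$, assign them to the cells below row $r$ and assign $W$ to the other cells. Then $\spe_\mu$ does not vanish on this product. If $n<\tau_r$, every assignment puts $W$ in at least $r+1$ cells of some column, so $Z_{r,n}(I)=\bA^r\times\bA^n$. Hence, over any field,
\[
\delta(I)=\max_{1\le r<l}\,\big(2r-2+\mu_{r+1}+\dots+\mu_l\big).
\]
For the hook $(\infty,1^r)$ this is $2r-1$, in agreement with \cite[Theorem 4.1]{BR26}.
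\end{example}

\section{Isotypic Hilbert Series}\label{sec_iso}

In Subsections~\ref{subsec_one} and~\ref{subsec_roots} we take $k=1$ and $I\ne0$, and $K$ has characteristic zero. We may again assume that $K=\overline K$.

\subsection{The pole at one}\label{subsec_one}

\begin{proof}[Proof of Theorem~\ref{thm_iso}(2)]
Put $J=I:\spe_\mu$ and $e=\deg\spe_\mu$. The ideal $J$ contains $I$ and is stable under $\Sym(>n_0)$. The coefficient of $t^{d+e}$ in $H^\mu$ is the dimension of the space of equivariant maps $V^{\mu(N)}\to[R_N/I_N]_{d+e}$ for large $N$.

Such a map lifts to $R_N$. The image of $\spe_\mu$ under the lift is alternating in each column and symmetric in $x_{n_0+1},\dots,x_N$. It therefore equals $f\,\spe_\mu$, with $f$ symmetric in these variables. The class of $f$ modulo $J$ determines the original map. Since invariants and coinvariants agree, we obtain the coefficientwise bound
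\[
H^\mu(R/I;t)\le t^eH\big((R/J)_{>n_0};t\big).
\]
If $J=R$, the series is zero. Otherwise Proposition~\ref{prop_upper} bounds the pole order by $\delta(J)$.

Conversely, a symmetric polynomial $f\in[R_N]_d$ gives the equivariant map $v\mapsto fv$, which is zero exactly when $f\in J$. Define $\Psi$ from a component of some $\cX_{r,n}(J)$ of dimension $\delta(J)$. The map $\phi_N$ sends the symmetric polynomials onto $S_N$. By \eqref{eq_psi}, $\Psi\circ\phi_N$ annihilates those that lie in $J$. So the coefficient of $t^{d+e}$ is at least $\dim_K\Psi([S_N]_d)$ for large $N$. Choose $\delta(J)$ homogeneous elements with algebraically independent images under $\rho$, of degrees $d_i$. Lemma~\ref{lem_lower} gives
\[
H^\mu(R/I;t)\ge t^{e+d_0}\prod_{i=1}^{\delta(J)}\frac1{1-t^{d_i}}
\]
coefficientwise. Hence the pole order is at least $\delta(J)$.
\end{proof}

\subsection{The other roots of unity}\label{subsec_roots}

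We start with a standard fact.

\begin{lemma}\label{lem_fixed}
Let $M\neq0$ be a finitely generated graded module over a polynomial ring in finitely many variables of positive degree. Let $\zeta\in\mathbb C$ be a primitive $\nu$-th root of unity, and let $\mathfrak b$ be the ideal generated by the variables whose degree is not divisible by $\nu$. The order of the pole of $H(M;t)$ at $\zeta$ is at most $\dim(\operatorname{Supp}M\cap V(\mathfrak b))$.
\end{lemma}

\begin{proof}
For a variable $b\in\mathfrak b$ of degree $e$, we have $\zeta^e\ne1$ and
\[
(1-t^e)H(M;t)=H(M/bM;t)-t^eH(0:_Mb;t).
\]
Repeating this step reduces us to the case $\mathfrak bM=0$. Now use the Hilbert--Serre theorem and the inequality $|H(M;\zeta t)|\le H(M;t)$ for $0<t<1$.
\end{proof}

Let $I$ contain a nonzero form $f$ of degree $D$. Let $B_r=K[c_1,\dots,c_r,p_1,\dots,p_{r-1}]$, where $c_h$ and $p_h$ have degree $h$. Its points are the pairs $(\chi,\ell)$, where $\chi=\sum_h(-1)^hc_h\xi^{r-h}$ is monic of degree $r$ and $\ell$ is a linear form on $K[\xi]/(\chi)$ with $\ell(1)=1$. Let $\Sigma_r$ be the set of pairs such that $(W_\ell,z)\in Z(I)$, where $z$ lists the roots of $\chi$ with multiplicity.

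\begin{lemma}\label{lem_devissage}
The series $H^\mu(R/I;t)$ is an integer linear combination of Hilbert series of finitely generated graded $B_r$-modules supported in $\Sigma_r$, for $1\le r\le D$.
\end{lemma}

\begin{proof}
Consider graded $R/I$-modules $M$ with a compatible action of $\Sym(\infty)$ that are generated by the orbits of finitely many elements, each fixed by some $\Sym(>n)$. This class is closed under equivariant graded submodules; compare \cite{NR19}. Indeed, symmetric ideals in any finite number of sets of variables satisfy the ascending chain condition \cite{Coh87,HS12}. A module generated by one such orbit is a quotient of the $R$-span of the orbit of $z_{1,1}\cdots z_{n,n}$, in $n$ further sets of variables. An equivariant submodule of this span is determined by the ideal that it generates.

In characteristic zero, $M\mapsto M_{\Sym(\infty)}$ is exact, being a direct limit of exact functors. Its values are $\Lambda$-modules, on which $[a]$ acts as $a(x_i)$ for large $i$. The series $H^\mu$ is the Hilbert series of $M_{\Sym(\infty)}$ for $M=R/I\otimes\bigcup_nV^{\mu(n)}$. We prove the assertion for all $M$ in the class, by induction on an integer $r\le D$ with $\fd_{r+1}M=0$. Such an integer exists by Lemma~\ref{lem_contain}, and for $r=0$ we have $M=0$.

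We repeat Step 1 of the proof of Theorem~\ref{thm_filtration}. Let $F=\bigoplus_TM\mathbf v_T$, where $T$ runs over the $r$-tuples of distinct indices and $\mathbf v_T$ has degree $\binom r2$. Define $\beta:F\to M$ and an action of $C=K[c_1,\dots,c_r]$ by
\[
\beta(m\mathbf v_T)=\Delta_Tm,\qquad c_h(m\mathbf v_T)=e_h(x_T)\,m\mathbf v_T.
\]
The modules $F$ and $\widetilde M=F/\{w\mid\beta(Cw)=0\}$ belong to our class. By Lemma~\ref{lem_vdm}, the operators $\Delta_Uc_h$ and $\Delta_Ue_h(x_U)$ agree on $\widetilde M$ for $|U|=r$. So if $N_0$ is the kernel of $\widetilde M\to M$, then $\fd_rN_0$ is a $C$-stable subspace of $N_0$ and hence zero. The cokernel is $M/\fd_rM$. By induction and exactness, it remains to treat $\widetilde M$.

The module $\widetilde M$ is generated by the orbits of finitely many homogeneous elements $m\mathbf v_T$ with $T=(1,\dots,r)$. They are all fixed by $\Sym(>n)$ for some $n\ge r$. By Lemma~\ref{lem_vdm}, they are annihilated by $J'=I+(\chi_T(x_i)\mid i\ge1)$. As a $C\otimes\Lambda$-module, $\widetilde M_{\Sym(\infty)}$ is therefore a quotient of a finite sum of shifts of the ring $(R/J')_{>n}$, with $c_h$ acting as $e_h(x_T)$.

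In this ring $\sum_h(-1)^hc_h[\xi^{r-h}a]=0$ for all $a\in A$, and $x_1,\dots,x_n$ are roots of $\chi$. So it is a finite $B_r$-algebra. By \eqref{eq_points}, each of its points is a pair $(\ell,y)$ with $(W_\ell,y)\in Z(I)$, and $y_1,\dots,y_r$ are the roots of $\chi$. Deleting $y_{r+1},\dots,y_n$ shows that its support over $B_r$ lies in $\Sigma_r$.
\end{proof}

\begin{lemma}\label{lem_locus}
Let $r\le D$ and $2\le\nu\le D$. The part of $\Sigma_r$ on which all variables of degree not divisible by $\nu$ vanish has dimension at most
\[
\kappa=1+\lfloor(D-2)/\nu\rfloor=\lceil(D-1)/\nu\rceil.
\]
\end{lemma}

\begin{proof}
Note that $\lfloor D/\nu\rfloor\le\kappa$. At a point of this locus we have $\chi=\xi^a\prod_{i=1}^n(\xi^\nu-b_i)$, with $b_i\ne0$ and $n\nu\le D$. Let $y$ list all $\nu$-th roots of $b_1,\dots,b_n$. Then $(W_\ell,y)\in Z(\langle f\rangle)$.

The recurrence given by $\chi$ shows that $\ell(\xi^i)=0$ whenever $\nu\nmid i$. Define a form $\ell^*$ on $K[u]$ by $\ell^*(u^i)=\ell(\xi^{\nu i})$. Let $g(u)$ be the monic polynomial that defines $W_{\ell^*}$, and let $s$ be its degree, so that $1\le s\le r$. The point $(\chi,\ell)$ is a polynomial function of $g$, $b$ and $\ell^*(u),\dots,\ell^*(u^{s-1})$. Fix $s$ and $n$, and let $\mathcal B$ be the set of pairs $(g,b)$ that occur. It suffices to show that
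\begin{equation}\label{eq_goal}
\dim\mathcal B+s-1\le\kappa.
\end{equation}

We need two observations. First, a polynomial $\sum_{0\le i<\nu}\xi^ia_i(\xi^\nu)$ vanishes on $W_\ell$ exactly when $g\mid a_0$ and $g\mid ua_i$ for all $i\ge1$. So $W_\ell$ is defined by $g(\xi^\nu)$ if $g(0)\ne0$, and by $\xi g_1(\xi^\nu)$ if $g=ug_1$.

Second, write any nonzero form $q$ as $\sum_\alpha x^\alpha q_\alpha(x_1^\nu,x_2^\nu,\dots)$, with all $\alpha_i<\nu$. Choose a nonzero component $q^*=q_\alpha$. It is a form of degree at most $(\deg q)/\nu$. For every monic nonconstant polynomial $G$ we have
\begin{equation}\label{eq_descent}
(G(\xi^\nu),y)\in Z(\langle q\rangle)\ \Longrightarrow\ (G,b)\in Z(\langle q^*\rangle).
\end{equation}
Indeed, $q$ vanishes on every product of copies of $V(G(\xi^\nu))$ and of reduced schemes $V(\xi^\nu-b_i)$ with distinct indices $i$. The coordinate ring of such a product is free, with basis the $x^\alpha$, over that of the corresponding product of copies of $V(G)$ and points $b_i$. So each $q_\alpha$ vanishes on the latter product.

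We now prove \eqref{eq_goal} on each of two parts of $\mathcal B$. The part where $g(0)\ne0$ lies in $Z_{s,n}(\langle f^*\rangle)$ by \eqref{eq_descent}. On it, Proposition~\ref{prop_degree} bounds the left side of \eqref{eq_goal} by $\lfloor D/\nu\rfloor$.

Consider the part where $g=ug_1$. If $s=1$, its dimension is at most $n\le\lfloor D/\nu\rfloor$. Let $s\ge2$, and apply Lemma~\ref{lem_reduce} to the pair $(\xi g_1(\xi^\nu),y)$. In case (i) we have $c=0$. Then $n=0$ and $g=u^s$, so this part is at most a point, and $s-1\le\lfloor D/\nu\rfloor$. In case (ii) we have $(g_1(\xi^\nu),y)\in Z(\langle h\rangle)$ with $\deg h\le D-2$. By \eqref{eq_descent}, $(g_1,b)\in Z_{s-1,n}(\langle h^*\rangle)$. Proposition~\ref{prop_degree} bounds the dimension of this set by $\lfloor(D-2)/\nu\rfloor-(s-2)$, which gives \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_denom}]
By Lemma~\ref{lem_devissage}, all poles of $H^\mu$ are roots of unity of order at most $D$. Since $I\subset I:\spe_\mu$, Theorem~\ref{thm_iso}(2) and Proposition~\ref{prop_degree} show that the pole at $1$ has order at most $D$. For $2\le\nu\le D$, Lemmas~\ref{lem_fixed}--\ref{lem_locus} bound the order at a primitive $\nu$-th root of unity by $\lceil(D-1)/\nu\rceil$. Hence $Q_DH^\mu$ is a polynomial.

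It remains to show that each of these orders is attained. For $I=\langle x_1^D-x_2^D\rangle$, the ideal $I_\infty$ is generated by the binomials $p_{a+D}p_b-p_ap_{b+D}$ with $a,b\ge0$, where $p_0=1$. These are equivalent to the relations $p_{a+D}=p_ap_D$. So $\Lambda/I_\infty=K[p_1,\dots,p_D]$, and
\[
H^\Sym(K[X]/I;t)=\prod_{i=1}^D\frac1{1-t^i}.
\]
This attains the bound for $\nu=1$ and for $\nu\ge D-1$.

For $2\le\nu\le D-2$, put $e=\nu\lfloor(D-2)/\nu\rfloor$ and $I=\langle x_1x_2(x_1^e-x_2^e)\rangle$. This ideal contains nonzero forms of degree $D$. Now $I_\infty$ is generated by the binomials $p_{a+e}p_b-p_ap_{b+e}$ with $a,b\ge1$. They identify two nonconstant monomials exactly when these have the same degree and the same multiset of indices modulo $e$. Therefore
\[
H^\Sym(K[X]/I;t)=1+\frac1{1-t^e}\Big(\prod_{i=1}^e\frac1{1-t^i}-1\Big).
\]
Its pole at a primitive $\nu$-th root of unity has order $1+e/\nu=\lceil(D-1)/\nu\rceil$.
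\end{proof}

\subsection{Final remarks}

The first example shows that the denominator of Theorem~\ref{thm_denom} is special to characteristic zero.

\begin{example}\label{ex_modp}
Let $k=1$ and $\operatorname{char}K=p\ge7$. For a finite set $T$ of indices, let $\fm_T\subset K[x_T]$ be the ideal generated by the differences of the variables. Put
\[
J_T=\begin{cases}\fm_T^3&\text{if }|T|<p,\\ \fm_T^3+\big(\sum_{i\in T}x_i\big)&\text{if }|T|=p,\\ K[x_T]&\text{if }|T|>p,\end{cases}
\qquad I=\bigoplus_T\Big(\prod_{i\in T}x_i\Big)J_T.
\]
Then $I$ is a homogeneous symmetric ideal containing the quintic $x_1x_2(x_1-x_2)^3$, and
\[
H^\Sym(K[X]/I;t)=\sum_{m=0}^pt^mH\big((R_m/J_{\{1,\dots,m\}})_{\Sym(m)};t\big).
\]

Let $m,d\ge2$ and $\fm=\fm_{\{1,\dots,m\}}$. For $i=0,1,2$, the space $[\fm^i/\fm^{i+1}]_d$ is spanned by the orbit of $x_1^{d-i}(x_1-x_2)^i$. For $i=1$ a transposition negates this class. So the coinvariants of $[R_m/\fm^3]_d$ have dimension at most $2$.

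The map $x^\alpha\mapsto(1,\sum_i\alpha_i^2)$ is invariant. It annihilates $\fm^3$, since it is given by derivatives of order at most two at $(1,\dots,1)$. It sends $x_1^d$ to $(1,d^2)$ and $x_1^{d-2}(x_1-x_2)^2$ to $(0,4)$. Thus it identifies these coinvariants with $K^2$. For $m=p$ and $|\alpha|=d-1$, it sends $(x_1+\dots+x_p)x^\alpha$ to $(0,2(d-1))$.

It follows that, for large $d$, the dimension $\SD(K[X]/I,d)$ is $2p-1$ if $d\equiv1\pmod p$ and is $2p-2$ otherwise. The series has a pole at every $p$-th root of unity, so $Q_5$ is not a denominator.
\end{example}

Besides the rationality criterion, \cite[Conjecture 5.12]{BR26} predicts a form for the series that are not rational. If all value varieties have dimension at most one, it predicts an element of $\QQ(t)[P]$, where $P=\prod_{i\ge1}(1-t^i)^{-1}$. This part of the conjecture fails.

\begin{example}
Let $k=2$ and $I=(x_iy_j-x_jy_i\mid i,j\ge1)$. Every zero of $I$ takes its values in a line. The quotient is the Segre ring $\bigoplus_d[K[a,b]]_d\otimes[K[X]]_d$, so
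\[
H^\Sym=P+tP'=P\cdot\Big(1+\sum_{j\ge1}\frac{t^j}{(1-t^j)^2}\Big).
\]
Hence $(1-t)^2H^\Sym/P\to\pi^2/6$ as $t\to1^-$. Suppose that $H^\Sym=\sum_jF_jP^j$, with $F_j\in\QQ(t)$. Since $P$ grows faster than every power of $(1-t)^{-1}$, we must have $F_j=0$ for $j\ge2$ and $(1-t)^2F_1\to\pi^2/6$. This is impossible, because $\pi^2$ is irrational.
\end{example}

\section{Conclusion and open questions}\label{sec_open}

We have decided the rationality of all symmetric and isotypic Hilbert series, and found the growth of the symmetric dimension in the rational case, for every field and every $k$. The exact isotypic pole orders and the least common denominator are proved only for $k=1$ in characteristic zero.

In characteristic $p$, Theorem~\ref{thm_filtration} still places all poles at roots of unity, but Example~\ref{ex_modp} shows that new ones appear. We do not know whether a common denominator exists for fixed $p$ and $D$. For $k\ge2$, we have not determined the largest value of $\delta(I)$ in terms of the degrees of the generators of $I$. Finally, it would be useful to express the leading coefficient of $H^\Sym$ at $t=1$ through the components of the varieties $Z_{r,n}(I)$ that attain $\delta(I)$.

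\end{document}
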